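\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\bQ}{\boldsymbol{Q}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PF}{Perron-Frobenius\ }
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Prob}{P}
\DeclareMathOperator{\Oh}{O}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\Large Maximal Displacement for Branching Brownian Motions with Reducible Birth Matrices}

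\bigskip
\textbf{Abstract}
\end{center}
We study a branching Brownian motion with finitely many types, in which every communicating class of types can reproduce itself. The birth rates, the drifts and the positive variances are otherwise arbitrary. We show that the rightmost particle at time $t$ is at $vt+\alpha\log t+\beta\log\log t$, up to an error bounded in probability. The types are first arranged into chains of irreducible blocks. The blocks of a chain are then grouped into clusters, according to the zeros of their \PF eigenvalues viewed as functions of a tilting parameter. Each cluster carries an explicit integer or half-integer exponent, and the pair $(\alpha,\beta)$ is obtained by induction over the clusters. We also give it in closed form. The result contains the logarithmic corrections known for irreducible processes, for two types and for cascades of identical types. The iterated logarithm does not occur in those cases, but it does occur with three types.

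\section{Introduction}\label{sec: intro}

Consider particles on the real line, each having one of the types $1,\ldots,m$. A particle of type $i$ moves as a Brownian motion with drift $\mu_i$ and variance $\sigma_i^2>0$ per unit time. It never dies and, for each $i'$, it gives birth at rate $a_{ii'}\ge0$ to a particle of type $i'$ at its current position. All motions and births are independent. We call $\bA=((a_{ii'}))$ the \textit{birth matrix}. The process starts from one particle at the origin, and $\Prob_i$ is its law when this particle has type $i$. Our object is the position $M_t$ of the rightmost particle at time $t$.

We say that $i$ \textit{leads to} $i'$ if $i=i'$ or a particle of type $i$ can have a descendant of type $i'$. The classes of types leading to each other are the \textit{blocks}. After a relabeling, $\bA$ is block upper triangular and each diagonal block $\bQ_k$ is irreducible or the scalar zero; see Lemma~1.2 of \cite{DM}. Our only assumption is that \textit{no diagonal block is the scalar zero}. Some condition of this kind is needed, since a lone Brownian particle is not concentrated at all.

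For one type, Bramson \cite{Br78,Br83} proved that $M_t=vt-\frac3{2\theta}\log t+\Oh_P(1)$, with explicit $v$ and $\theta$. Here $R_t=\Oh_P(1)$ means that $\limsup_{t\to\infty}\Prob(|R_t|>z)\to0$ as $z\to\infty$. Hou, Ren and Song \cite{HRS} obtained the same form for irreducible multitype processes. A reducible process can spread faster than each of its blocks does alone. This anomalous spreading was studied for deterministic systems in \cite{WLL,Hol}, and Biggins \cite{Big} determined the speed of general reducible branching random walks.

Much less is known about the next term. Belloum and Mallein \cite{BM} found it for two types, away from the boundaries between the three phases of that model. The logarithm is absent in the anomalous phase. Ma and Ren \cite{MR} treated boundary cases, where the factor $3/2$ can become $1/2$. Belloum \cite{Bel} considered a cascade of types which all move and branch in the same way. To our knowledge, the correction to the linear term has remained open for a general reducible process, and already for three general types. We determine it here. The papers just cited also prove convergence of the extremal process in their settings. We do not prove convergence in law.

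The first step is to look at one line of blocks at a time.

\begin{defn}
A \textit{chain} is a sequence of distinct blocks, beginning with the block of the initial particle, in which each block can give birth into the next. The corresponding \textit{chain process} is obtained by retaining only the births within a block of the chain and those from a block of the chain into the next one.
\end{defn}

\begin{lem}\label{lem: chain}
$M_t$ is the largest of the maximal displacements of finitely many chain processes.
\end{lem}
\begin{proof}
An ancestral line never returns to a block it has left, so the blocks it visits form a chain. Erasing a child with all its descendants does not affect the other particles. Hence each chain process is a part of the original process, and every particle belongs to one of them.
\end{proof}

\begin{defn}
The \textit{character} of the $k$-th block is the function $\kappa_k(\theta)$ given by the \PF eigenvalue of $\bQ_k+\operatorname{diag}(\mu_i\theta+\sigma_i^2\theta^2/2)$. The \textit{speed} of a chain with blocks $1,\ldots,K$ is
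\begin{equation}\label{eq: speed}
v=\min_{0<\theta_1\le\cdots\le\theta_K}\ \max_{1\le k\le K}\frac{\kappa_k(\theta_k)}{\theta_k}.
\end{equation}
A chain process has \textit{rate pair} $(\alpha,\beta)$ if $M_t=vt+\alpha\log t+\beta\log\log t+\Oh_P(1)$.
\end{defn}

The character is analytic, positive at zero and of quadratic growth, so the minimum is attained. It is strictly convex, because the \PF eigenvalue is a convex nondecreasing function of the diagonal entries \cite{Co}, and we may take out the term $\min_i\sigma_i^2\theta^2/2$. Formula~\eqref{eq: speed} is a form of the speed found in \cite{Big}.

We shall show that every chain process has a rate pair. The plan comes from the work of Dasgupta and Maulik \cite{DM} on balanced urns. They project each block on its \PF eigenvector, group the blocks into clusters, and find the growth rates $N^\alpha\log^\beta N$ by an induction with three cases, in which a tie produces an additional logarithm. We adopt this scheme and its vocabulary. Two new features arise. First, an ancestral line has to remain behind the front, so a tie within a cluster may contribute a whole power of $t$, half a power, or nothing, depending on the order of the blocks. Second, different clusters have different tilting parameters and interact through a convolution. A tie in this convolution produces the term $\log\log t$.

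The use of barriers and of the Feynman-Kac formula is due to Bramson \cite{Br78,Br83}. Increasing tilting parameters also govern branching random walks whose law changes at prescribed times \cite{FZ,Ma}. In our problem, each ancestral line chooses its own times of change, and counting these choices is the main task.

Section~\ref{sec: aux} collects the auxiliary results. In Section~\ref{sec: cluster}, we form the clusters and count the particles which cross a cluster behind a barrier. The inductive rule for the rate pair is Theorem~\ref{thm: algo} in Section~\ref{sec: algo}. In Section~\ref{sec: main}, we solve this recursion, state the result for a general birth matrix in Theorem~\ref{thm: main}, and give examples.

\section{Notations and some auxiliary results}\label{sec: aux}

Until the end of Section~\ref{sec: algo}, we consider a chain process with blocks $1,\ldots,K$. We subtract $v$ from all drifts. This replaces $\kappa_k(\theta)$ by $\kappa_k(\theta)-v\theta$, and so we may and do assume that $v=0$. Positive constants $c$ and $C$ may change from line to line.

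A continuous function $f$ is called \textit{$B$-regular} if $|f(s)-f(s')|\le B\log(2+|s-s'|)$ for all $s,s'$. Every function of the form
\begin{equation}\label{eq: g}
g(t)=\alpha\log(1+t)+\beta\log\log(e+t),\qquad t\ge0,
\end{equation}
is $B$-regular for some $B$, and satisfies $g(0)=0$.

Let $I$ be an irreducible Markov chain on a finite set. A \textit{modulated Brownian motion} is a continuous process $Y$, with $Y_0=0$, whose drift and positive variance at time $s$ are functions of $I_s$. Its \textit{slope} $d$ is the stationary mean of the drift. We write
$$Y_s=ds+F_s+W_s,$$
where $F$ is the integral of the centered drift and, given $I$, the process $W$ is a time-changed Brownian motion. We use three standard facts.

By the Poisson equation for $I$, the process $Y_s-ds$ is within a constant of a martingale $Z$ with bounded jumps, $Z_0=0$ and $cs\le\langle Z\rangle_s\le Cs$. The Burkholder-Rosenthal inequality then gives, for $p\ge2$ and bounded stopping times $T$,
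\begin{equation}\label{eq: mom}
\E|Y_T-dT|^p\le C(1+\E T^{p/2}),
\end{equation}
and the same bound holds for $F_T$. Next, the functional central limit theorem for $F$ gives, for every $\varepsilon>0$,
\begin{equation}\label{eq: small}
\liminf_{t\to\infty}\Prob\Big(\sup_{s\le t}|F_s|\le\varepsilon\sqrt t\Big)>0.
\end{equation}
Finally, if $I$ is stationary, then $(Y_{T-s}-Y_T)_{s\le T}$ is a modulated Brownian motion with slope $-d$, driven by the reversed chain.

The following two ballot estimates are classical for Brownian motion. We include proofs for the modulated case. Both hold for every initial state of $I$.

\begin{lem}\label{lem: upper ballot}
Let $Y$ have slope zero, and fix $B\ge0$ and $p\ge2$. For $z\ge0$, let $\tau=\inf\{s:Y_s<-z-B\log(2+s)\}$. Then, for all $T\ge0$,
$$\E\left[\Big(1+\frac{|Y_T|}{\sqrt{1+T}}\Big)^p;\ \tau>T\right]\le\frac{C(1+z)}{\sqrt{1+T}}.$$
\end{lem}
\begin{proof}
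We first show that
\begin{equation}\label{eq: flat}
\Prob(Y_s\ge-z\text{ for all }s\le T)\le C(1+z)(1+T)^{-1/2}.
\end{equation}
We may assume $\sqrt T\ge1+z$. Let $\tau'$ be the exit time of $Y$ from $[-z,\sqrt T]$. Optional stopping of $Z$ shows that the exit is at the upper end with probability at most $C(1+z)/\sqrt T$. Hence $c\E\tau'\le\E Z_{\tau'}^2\le C(1+z)\sqrt T$. Markov's inequality for $\tau'$ now gives~\eqref{eq: flat}.

Put $b(s)=z+B\log(2+s)$. By~\eqref{eq: flat}, $\Prob(\tau>s)\le C(1+b(s))(1+s)^{-1/2}$, and therefore $\E b(\tau)\le C(1+z)$. Optional stopping yields
$$\E[Y_T+b(T);\tau>T]=\E[Y_{T\wedge\tau}+b(T\wedge\tau)]\le C(1+z).$$
We apply the Markov property at time $T$ and then~\eqref{eq: flat}, using $b(2T)\le b(T)+C$. This gives $\Prob(\tau>2T)\le C(1+z)(1+T)^{-1/2}$. Consequently, $\E(T\wedge\tau)^{p/2}\le C(1+z)(1+T)^{(p-1)/2}$, and the result follows from~\eqref{eq: mom}.
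\end{proof}

\begin{lem}\label{lem: lower ballot}
Let $Y$ have slope $d\ge0$. Put $T=t/4$ and $\chi=1$ if $d=0$, and put $T=\sqrt t$ and $\chi=0$ if $d>0$. There exist $z,\eta,c>0$ such that, for all large $t$,
$$\Prob\left(Y_s\ge s^{1/4}-z\text{ for all }s\le T,\quad\eta\sqrt t\le Y_T\le\sqrt t/\eta\right)\ge c\,t^{-\chi/2}.$$
\end{lem}
\begin{proof}
For $d>0$, this follows from the strong law of large numbers. Let $d=0$ and $\tau=\inf\{s:Y_s<s^{1/4}-z\}$. By~\eqref{eq: flat}, $\E\tau^{1/4}\le C\sqrt{1+z}$. Optional stopping gives
$$\E[Y_T+z;\tau>T]\ge\E\big[Y_{T\wedge\tau}+z-(T\wedge\tau)^{1/4}\big]\ge z-C\sqrt{1+z}.$$
Fix $z$ so that the right side is at least $1$. By Lemma~\ref{lem: upper ballot} with $p=2$, the events $\{Y_T<\eta\sqrt t\}$ and $\{Y_T>\sqrt t/\eta\}$ contribute at most $C\eta+o(1)$ to the left side. For small $\eta$, the remaining event contributes at least $1/2$. The integrand is at most $2\sqrt t/\eta$ there, which proves the claim.
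\end{proof}

We next recall the many-to-one formula. The \textit{history} $(I_s,X_s)_{s\le t}$ of a particle alive at time $t$ records the type and the position along its ancestral line. Let $\cN^k_t$ be the set of particles of block $k$ alive at time $t$. Fix $\theta>0$, and let $h$ be the positive right eigenvector belonging to $\kappa_k(\theta)$. On block $k$, the generator of the mean semigroup is
$$\tfrac12\sigma_i^2\varphi''(i,x)+\mu_i\varphi'(i,x)+\sum_{i'}a_{ii'}\varphi(i',x).$$
Conjugating it by $h(i)e^{\theta x}$ gives $\kappa_k(\theta)$ plus a Markov generator. Under this generator, the type jumps at rates $a_{ii'}h(i')/h(i)$ and the position has drift $\mu_i+\theta\sigma_i^2$. Thus $Y=-X$ is a modulated Brownian motion, with slope $d_k=-\kappa_k'(\theta)$.

Take $n$ consecutive blocks, labeled $1,\ldots,n$ for the moment. Let $\Delta_t$ be the set of $\bt=(t_1,\ldots,t_n)\ge0$ with sum $t$. It carries the measure $d\bt=dt_1\cdots dt_{n-1}$, which is a unit mass when $n=1$. Under $\Prob_{\bt}$, the process $(I,Y)$ passes through $n$ \textit{phases}. The $k$-th phase lasts for time $t_k$ and follows the above dynamics of block $k$. At its end, if $k<n$, the type is drawn uniformly from block $k+1$. Decomposing a history at its changes of block, we get, for an initial type in block $1$ and a functional $\Phi\ge0$,
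\begin{equation}\label{eq: many}
\E\sum_{\cN^n_t}\Phi(I,X)=\int_{\Delta_t}e^{\sum_kt_k\kappa_k(\theta)}\,\E_{\bt}\left[w\,e^{\theta Y_t}\Phi(I,-Y)\right]d\bt.
\end{equation}
The weight $w$ is a constant times a product of ratios of entries of the eigenvectors and of the rates $a_{ii'}$ at the changes of block. Hence $w\le C$, and $w\ge c$ whenever all these rates are positive.

Finally, put $u_i(t,y)=\Prob_i(M_t>y)$. If $i$ leads to $i'$, then, with positive probability, there is a particle of type $i'$ to the right of any given $x$ at time $1$. Thus
\begin{equation}\label{eq: compare}
u_i(t+1,y+x)\ge c\,u_{i'}(t,y),
\end{equation}
with $c$ independent of $t$ and $y$. As in McKean \cite{McK}, these functions solve
\begin{equation}\label{eq: kpp}
\partial_tu_i=\tfrac12\sigma_i^2\partial_y^2u_i-\mu_i\partial_yu_i+(1-u_i)\sum_{i'}a_{ii'}u_{i'},\qquad u_i(0,y)=1_{\{y<0\}}.
\end{equation}
We regard~\eqref{eq: kpp} as a linear system with the bounded killing rate $V_i=\sum_{i'}a_{ii'}u_{i'}$. For $i$ in a block $k\le k'$, the Feynman-Kac formula, with block $k'+1$ treated as a source, gives
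\begin{equation}\label{eq: FK}
u_i(t,y)\ge\E_i\sum_{\cN^{k'}_t}G_t1_{\{X_t>y\}}+\int_0^t\E_i\sum_{\cN^{k'}_s}G_s\sum_{i'\text{ in block }k'+1}a_{I_si'}\,u_{i'}(t-s,y-X_s)\,ds,
\end{equation}
where $G_s=\exp(-\int_0^sV_{I_r}(t-r,y-X_r)\,dr)$. We have dropped the nonnegative contribution of the blocks before $k'$ at time $t$.

\section{Clusters and their exponents}\label{sec: cluster}

Since $v=0$, the set $\{\theta>0:\kappa_k(\theta)\le0\}$ is a nonempty interval $[l_k,r_k]$, and $l_k\le r_{k'}$ whenever $k\le k'$. Define
$$\underline\theta_k=\max_{k'\le k}l_{k'},\qquad\overline\theta_k=\min_{k'\ge k}r_{k'}.$$
Both sequences are nondecreasing, and $l_k\le\underline\theta_k\le\overline\theta_k\le r_k$.

\begin{defn}
The $k$-th block is \textit{pinned} at $\theta$ if $\underline\theta_k=\overline\theta_k=\theta$, and it is \textit{free} if $\underline\theta_k<\overline\theta_k$. The blocks pinned at a given $\theta$, if there are any, form the \textit{cluster} with \textit{parameter} $\theta$.
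\end{defn}

\begin{lem}\label{lem: cluster}
There is at least one cluster. A cluster with parameter $\theta$ consists of consecutive blocks, of which the first has $l_k=\theta$ and the last has $r_k=\theta$. Each free block can be given a parameter in $(l_k,r_k)$ so that the parameters of the clusters and of the free blocks increase strictly along the chain.
\end{lem}
\begin{proof}
Monotonicity shows that the blocks of a cluster are consecutive. If $k$ is the first one, then $l_{k'}=\theta$ for some $k'\le k$. Since $\theta\le\underline\theta_{k'}\le\overline\theta_{k'}\le\overline\theta_k=\theta$, the block $k'$ is in the cluster, and $k'=k$. The last block is handled symmetrically.

Give a free block the parameter $\underline\theta_k+\frac k{K+1}(\overline\theta_k-\underline\theta_k)$. Monotonicity again gives the required order. If every block were free, these parameters would make the maximum in~\eqref{eq: speed} negative, contradicting $v=0$.
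\end{proof}

Given $\theta\in[l_k,r_k]$, we attach a letter to block $k$:
$$\sL\ \text{ if }l_k=\theta<r_k,\qquad\sR\ \text{ if }l_k<\theta=r_k,\qquad\sC\ \text{ if }l_k=\theta=r_k,\qquad\sN\ \text{ if }l_k<\theta<r_k.$$
For the letters $\sL$, $\sR$ and $\sC$ we have $\kappa_k(\theta)=0$, and, by strict convexity, the slope $d_k$ is respectively positive, negative and zero. Thus a line falls behind the front in an $\sL$, catches up in an $\sR$, and diffuses in a $\sC$. For the letter $\sN$ we have $\kappa_k(\theta)<0$.

\begin{defn}\label{def: gamma}
A \textit{string} with parameter $\theta$ is a sequence of $n\ge1$ consecutive blocks with $\kappa_k(\theta)\le0$, whose first letter is $\sL$ or $\sC$ and whose last letter is $\sR$ or $\sC$. An $\sR$ with no $\sL$ before it in the string is \textit{short}, and so is an $\sL$ with no $\sR$ after it. Every other $\sL$ or $\sR$, and every $\sC$, is \textit{long}.

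Let $n_{\rm long}$ and $n_{\rm short}$ count the long and the short letters. Let $\chi_1$ and $\chi_n$ be the indicators that the first and the last letter is $\sC$. Let $\chi_0$ be the indicator that some $\sL$ precedes some $\sR$. The \textit{exponent} of the string is
\begin{equation}\label{eq: gamma}
\gamma=n_{\rm long}+\frac{n_{\rm short}-\chi_0-\chi_1-\chi_n-3}2.
\end{equation}
\end{defn}

By Lemma~\ref{lem: cluster}, every cluster is a string. The one-letter string $\sC$ has $\chi_1=\chi_n=1$ and $\gamma=-3/2$; we call it \textit{simple}. Every other string has $\gamma\ge-1/2$. Indeed, if $\chi_0=1$, then $\gamma\ge0$. If $\chi_0=0$ and $n\ge2$, then either both ends are $\sC$, or one end is $\sC$ and the other is short.

The next two propositions explain the exponent. Along a typical line, the long phases last for a time of order $t$, the short ones for a time of order $\sqrt t$, and those with letter $\sN$ for a bounded time. In both propositions, we label the blocks of the string $1,\ldots,n$, and the initial type is any type of block $1$.

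\begin{prop}\label{prop: upper}
Consider a string with parameter $\theta$ and exponent $\gamma$, and fix $B$. Let $t,z,x\ge0$, and let $f$ be $B$-regular on $[0,t]$ with $|f(0)|\le B$. The expected number of particles in $\cN_t^n$ with
$$X_s\le f(s)+z\ \text{ for all }s\le t,\qquad f(t)+z-X_t\in[x,x+1],$$
is at most $C(1+z+x)^C(1+t)^\gamma e^{-\theta(f(t)+z-x)}$, where $C$ does not depend on $t,z,x,f$. For a single block with $\kappa_1(\theta)<0$, this holds with any real $\gamma$.
\end{prop}
\begin{proof}
The last assertion and the case $t\le1$ are immediate from~\eqref{eq: many}. Let $t\ge1$ and $\zeta=1+z+x$. Let $\mathcal E$ be the event that $-Y$ satisfies the two conditions, and let $\rho$ be the total duration of the phases with letter $\sN$. By~\eqref{eq: many}, it suffices to prove
\begin{equation}\label{eq: goal}
\int_{\Delta_t}e^{-c\rho}\Prob_{\bt}(\mathcal E)\,d\bt\le C\zeta^C(1+t)^\gamma.
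\end{equation}

Fix $\bt$. Let $D$ be the continuous function with $D(0)=0$ and slope $d_k$ in the $k$-th phase, and put
$$H=\frac{\max\{-\min D,\ |D(t)|\}}{\sqrt{1+t}}.$$
Cut each phase into three pieces of equal length. Given its initial type, the law of a piece is at most $C$ times its stationary law. So, at the cost of a constant factor, we may take the $3n$ pieces to be independent and stationary. Let $\xi_l$ be the increment of $Y-D$ over the $l$-th piece, and let $\omega_l=1+|\xi_l|/\sqrt{1+t}$.

On $\mathcal E$, both $-\min Y$ and $|Y_t|$ are at most $C\zeta\sqrt{1+t}$. Since $D$ attains its minimum at an endpoint of a phase, it follows that $1+H\le C\zeta\prod_l\omega_l$. Hence, with $p=2n+1$,
$$\Prob_{\bt}(\mathcal E)\le C\zeta^p(1+H)^{-p}\,\E\Big[\prod_l\omega_l^p;\ \mathcal E\Big].$$
We retain only three consequences of $\mathcal E$:
\begin{enumerate}
\item $Y_t$ lies in a given interval of length one;
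\item $Y_s\ge-z-B-B\log(2+s)$ on the first piece;
\item $Y_{t-s}-Y_t\ge-x-1-B\log(2+s)$ on the last piece.
\end{enumerate}
We first integrate out the middle piece of the longest phase, with the other pieces fixed. Given the types, its increment is Gaussian, with mean the increment of $F$ and variance of order $t$. By~(1) and the moment bound for $F$, this piece contributes at most $C(1+t)^{-1/2}$. If $\chi_1=1$, we apply Lemma~\ref{lem: upper ballot} to the first piece, using~(2). If $\chi_n=1$, we apply it to the reversal of the last piece, using~(3). Each remaining piece contributes a constant, by~\eqref{eq: mom}. Therefore,
\begin{equation}\label{eq: fixed}
\Prob_{\bt}(\mathcal E)\le C\zeta^C(1+t)^{-1/2}(1+H)^{-p}q(\bt),\qquad q(\bt)=(1+t_1)^{-\chi_1/2}(1+t_n)^{-\chi_n/2}.
\end{equation}

We claim that, for $\Lambda\ge1$,
\begin{equation}\label{eq: volume}
\int_{\Delta_t\cap\{H\le\Lambda,\,\rho\le\Lambda\}}q(\bt)\,d\bt\le C\Lambda^{2n}(1+t)^{\gamma+1/2}.
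\end{equation}
On this set, each short phase lasts for at most $C\Lambda\sqrt{1+t}$. Indeed, only the phases with letter $\sN$ can raise $D$ before a short $\sR$, and only they can lower $D$ after a short $\sL$. So integration over the duration of a short phase gives $C\Lambda\sqrt{1+t}$, and over that of an $\sN$ it gives $\Lambda$. Integration of the duration of a long phase over $[0,t]$ gives at most $1+t$, or $C\sqrt{1+t}$ if the phase carries a factor of $q$.

Suppose $\chi_0=1$. Let $k_-$ be the first $\sL$ and $k_+$ the last $\sR$. Eliminate $t_{k_+}$ by the constraint on the sum, and fix the other durations except $t_{k_-}$. Then $D(t)$ is an affine function of $t_{k_-}$ with slope $d_{k_-}-d_{k_+}>0$. So $t_{k_-}$ is confined to an interval of length $C\Lambda\sqrt{1+t}$. The total power of $1+t$ is
$$n_{\rm long}-2+\tfrac12(1+n_{\rm short}-\chi_1-\chi_n)=\gamma+\tfrac12.$$

Suppose $\chi_0=0$, so that all long letters are $\sC$. If $t\le C\Lambda^2$, then~\eqref{eq: volume} follows from the trivial bound $(1+t)^{n-1}$, as $\gamma+1/2\ge-1$. Otherwise, some long phase lasts for at least $t/(2n)$. We eliminate its duration, and bound its factors in $q$ by $C(1+t)^{-1/2}$ each. The total power is now
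$$n_{\rm long}-1+\tfrac12(n_{\rm short}-\chi_1-\chi_n)=\gamma+\tfrac12.$$
This proves~\eqref{eq: volume}. Since $p>2n$, summing over dyadic values of $\max\{1,H,\rho\}$ in~\eqref{eq: fixed} gives~\eqref{eq: goal}.
\end{proof}

\begin{prop}\label{prop: lower}
Consider a string with parameter $\theta$ and exponent $\gamma$. Fix $B$ and a type $i^*$ of block $n$. There exist $c,C>0$ such that, for all large $t$ and all $|x|\le B\log t$, the expected number of particles of type $i^*$ at time $t$ which satisfy the following conditions is at least $c\,t^\gamma e^{-\theta x}$:
\begin{enumerate}
\item $x<X_t\le x+1$;
\item $X_s\le C-s^{1/4}$ for $0\le s\le t/2$;
\item $X_s\le x+C-(t-s)^{1/4}$ for $t/2\le s\le t$;
\item $I_s$ is in block $n$ for $t-\sqrt t\le s\le t$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $T_0$ be the time $T$ of Lemma~\ref{lem: lower ballot} for block $1$, whose slope is nonnegative. Let $t-T_1$ be that time for the reversed process of block $n$, whose slope is also nonnegative. Take $z$ and $\eta$ suitable for both, and put $\varepsilon=\eta/20$. We use only those $\bt$ for which $[0,T_0]$ lies in the first phase and $[T_1,t]$ in the last. This ensures~(4). Note that $T_1-T_0\ge t/2$.

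Let $t_k'$ be the time spent in the $k$-th phase during $[T_0,T_1]$. With $D$ as in the previous proof, put $\widetilde D(s)=D(s)-D(T_0)$. Call $\bt$ \textit{admissible} if $t_k'\ge1$ for all $k$, if $t_k'\le2$ for the letters $\sN$, and if
\begin{equation}\label{eq: adm}
\min_{[T_0,T_1]}\widetilde D\ge-\varepsilon\sqrt t,\qquad|\widetilde D(T_1)|\le\varepsilon\sqrt t.
\end{equation}
We first show that the admissible set has measure at least
\begin{equation}\label{eq: adm volume}
c\,t^{\gamma+(1+\chi_1+\chi_n)/2}.
\end{equation}
For a small fixed $\delta>0$, take $t_k'\in[1,2]$ for the letters $\sN$ and $t_k'\in[1,\delta\sqrt t]$ for the short letters. If $\chi_0=0$, take $t_k'\in[1,\delta t]$ for all but one of the long letters, and give the remaining time to that one. Then~\eqref{eq: adm} holds, and the measure is of order $t^{n_{\rm long}-1+n_{\rm short}/2}$.

If $\chi_0=1$, take $t_k'\in[1,\delta t]$ for the long letters other than the first $\sL$ and the last $\sR$. These two share a time of at least $t/4$. There is a division of this time which makes $\widetilde D(T_1)=0$, and both of its parts are at least $c't$, with $c'$ independent of the small $\delta$. Allow the division to vary by $\delta\sqrt t$. Then $|\widetilde D|\le C\delta\sqrt t$ before the first $\sL$ and after the last $\sR$, while $\widetilde D$ is positive and of order $t$ between these two phases. Thus~\eqref{eq: adm} holds, and the measure is of order $t^{n_{\rm long}-3/2+n_{\rm short}/2}$. In both cases we have obtained~\eqref{eq: adm volume}.

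Now fix an admissible $\bt$. On $[0,T_0]$, we require the event of Lemma~\ref{lem: lower ballot}, which has probability at least $ct^{-\chi_1/2}$. On $[T_1,t]$, we require that $I_t=i^*$ and that the reversed increments satisfy the event of that lemma. Under the stationary law, this has probability at least $ct^{-\chi_n/2}$. So the same is true for some value $i_1$ of $I_{T_1}$.

On $[T_0,T_1]$, write $Y_s=Y_{T_0}+\widetilde D(s)+F_s+W_s$, where $F$ and $W$ are accumulated over the phases from time $T_0$. We require that $\sup|F|\le\varepsilon\sqrt t$, that each change of block has a positive birth rate, and that $I_{T_1}=i_1$. This has conditional probability at least $c$. To see it, apply~\eqref{eq: small} in each phase, and use the last unit of time of the phase to move the type to the desired state.

Condition on all these events, on the whole type process and on the two outer pieces. Then~(1) asks the Gaussian variable $W_{T_1}$, whose variance is of order $t$, to lie in a unit interval at distance $\Oh(\sqrt t)$ from zero. This has probability at least $ct^{-1/2}$. Write $W_s=\lambda(s)W_{T_1}+W^\circ_s$, where $\lambda$ increases from $0$ to $1$ and $W^\circ$ is a time-changed Brownian bridge independent of $W_{T_1}$. With probability at least $c$, we have $\sup|W^\circ|\le\varepsilon\sqrt t$.

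When all of this occurs, $Y_{T_0}\ge\eta\sqrt t$ and $Y_{T_1}\ge\eta\sqrt t/2$. So, for $T_0\le s\le T_1$,
$$Y_s\ge(1-\lambda(s))Y_{T_0}+\lambda(s)Y_{T_1}-5\varepsilon\sqrt t\ge\eta\sqrt t/4.$$
Hence~(2) and~(3) hold for large $t$. The total probability is at least $ct^{-(1+\chi_1+\chi_n)/2}$. Multiplying by~\eqref{eq: adm volume} and using~\eqref{eq: many} completes the proof.
\end{proof}

\section{Rates of the maximal displacement}\label{sec: algo}

We now pass from expected counts to probabilities. We say that a block has \textit{tail} $(g,\vartheta)$ if, for each $0<\eta<\vartheta$ and each type $i$ of the block,
$$u_i(t,g(t)+z)\le Ce^{-\eta z}\qquad\text{for all }t\ge0\text{ and }z\in\mathbb R.$$
The following lemma is the induction step for the upper bound.

\begin{lem}\label{lem: step}
Let the blocks $k,\ldots,k'$ form a string with parameter $\theta$ and exponent $\gamma$. Alternatively, let $k=k'$, $\kappa_k(\theta)<0$ and $\gamma$ be arbitrary. Let $g$ and $\tilde g$ be of the form~\eqref{eq: g}, with
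\begin{equation}\label{eq: conv}
\int_0^t(1+s)^\gamma e^{\theta\tilde g(t-s)}\,ds\le Ce^{\theta g(t)}\qquad\text{for }t\ge1.
\end{equation}
Assume that $k'=K$, or that block $k'+1$ has tail $(\tilde g,\vartheta)$ with $\vartheta>\theta$. Then block $k$ has tail $(g,\theta)$.
\end{lem}
\begin{proof}
For $t\le1$, Markov's inequality for the sum of $e^{\theta X_t}$ over all particles gives the bound. Let $t\ge1$. Choose $B_0>0$ with $\gamma-\theta B_0<-1$, and define
$$f(s)=\min\{g(t)-\tilde g(t-s),\ B_0\log(2+s)\},\qquad0\le s\le t.$$
Extend $f$ as a constant beyond $t$. Restricting the integral in~\eqref{eq: conv} to $[0,1]$ shows that $g(t)\ge\tilde g(t)-C$. Hence $f$ is $B$-regular with $|f(0)|\le B$, for some $B$ independent of $t$. Also, $f(t)\le g(t)$, and~\eqref{eq: conv} gives
\begin{equation}\label{eq: sum}
\int_0^{t+2}(1+s)^\gamma e^{-\theta f(s)}\,ds\le C.
\end{equation}
We may assume $z>B$.

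Let $\tau$ be the first time at which a particle of the blocks $k,\ldots,k'$ touches the curve $f+z$. On $\{\tau\le t\}$, with conditional probability at least $c$, the line of this particle continues to a particle of block $k'$ at time $\lceil\tau\rceil+1$, while moving by at most $1$. The history of the latter particle stays below $f+z+C$ and ends within a constant of this curve. We apply Proposition~\ref{prop: upper} at each integer time up to $t+2$ and add the results. By~\eqref{eq: sum},
$$\Prob_i(\tau\le t)\le C(1+z)^Ce^{-\theta z}.$$

If $\tau>t$ and $M_t>g(t)+z$, then the rightmost particle descends from, or is, a particle of block $k'+1$ whose parent is in block $k'$. Suppose that such a particle is born at time $s$, at a distance in $[x,x+1]$ below $f(s)+z$. Its family reaches beyond $g(t)+z$ at time $t$ only if it advances by more than $\tilde g(t-s)+x$. This has probability at most $Ce^{-\eta x}$, for a fixed $\eta\in(\theta,\vartheta)$. The births occur at a bounded rate per parent. So, by Proposition~\ref{prop: upper},
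$$\Prob_i(\tau>t,\ M_t>g(t)+z)\le C\int_0^t\sum_{x=0}^\infty(1+z+x)^C(1+s)^\gamma e^{-\theta(f(s)+z-x)}e^{-\eta x}\,ds.$$
By~\eqref{eq: sum}, this is also at most $C(1+z)^Ce^{-\theta z}$.
\end{proof}

We can now give the inductive rule. It runs from the last cluster to the first.

\begin{thm}\label{thm: algo}
Consider a chain process whose clusters have parameters $\theta_1<\cdots<\theta_J$ and exponents $\gamma_1,\ldots,\gamma_J$. Put $(\alpha_J,\beta_J)=(\gamma_J/\theta_J,0)$. For $j<J$, put $(\alpha_j,\beta_j)=(\alpha_{j+1},\beta_{j+1})$ if the $j$-th cluster is simple, and otherwise put
$$(\alpha_j,\beta_j)=\begin{cases}
\big(\gamma_j/\theta_j,\ 0\big),&\text{if }\alpha_{j+1}<-1/\theta_j,\\[2pt]
\big(\gamma_j/\theta_j,\ \beta_{j+1}+1/\theta_j\big),&\text{if }\alpha_{j+1}=-1/\theta_j,\\[2pt]
\big(\alpha_{j+1}+(\gamma_j+1)/\theta_j,\ \beta_{j+1}\big),&\text{if }\alpha_{j+1}>-1/\theta_j.
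\end{cases}$$
Then the process has rate pair $(\alpha_1,\beta_1)$.
\end{thm}
\begin{proof}
Let $g_j$ be the function~\eqref{eq: g} with coefficients $(\alpha_j,\beta_j)$, and put $g_{J+1}(t)=-(2/\theta_J)\log(1+t)$. The recursion shows that $\beta_j\ge0$ and $\alpha_j\ge-3/(2\theta_j)$. Hence $\theta_j\alpha_{j+1}>-3/2$ for $j<J$.

We first relate the recursion to~\eqref{eq: conv}. Write $e^{\theta_jg_{j+1}(t)}=(1+t)^a\log^b(e+t)$ and $\gamma=\gamma_j$. For $t\ge2$, splitting the integral at $t/2$ shows that
\begin{equation}\label{eq: split}
\int_0^t(1+s)^\gamma e^{\theta_jg_{j+1}(t-s)}\,ds\asymp t^a\log^bt\int_0^{t/2}(1+s)^\gamma\,ds+t^\gamma\int_0^{t/2}(1+s)^a\log^b(e+s)\,ds,
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. If $\gamma=-3/2$ and $a>-3/2$, the first term dominates and has order $t^a\log^bt$. If $\gamma\ge-1/2$, the second term has the order of the whole sum. This order is $t^\gamma$, $t^\gamma\log^{b+1}t$ or $t^{\gamma+a+1}\log^bt$, according as $a<-1$, $a=-1$ or $a>-1$. For $j=J$, we have $a=-2$ and the order is $t^\gamma$. In every case, \eqref{eq: split} has order $e^{\theta_jg_j(t)}$.

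We next prove the upper bound. Give the free blocks the parameters of Lemma~\ref{lem: cluster}, and apply Lemma~\ref{lem: step} successively, from the end of the chain, starting with $\tilde g=g_{J+1}$. At a free block, we choose $\gamma$ so negative that~\eqref{eq: conv} holds with $g=\tilde g$; this is possible since $\tilde g$ is regular. At the $j$-th cluster, \eqref{eq: conv} holds with $g=g_j$ and $\tilde g=g_{j+1}$, by~\eqref{eq: split}. The condition $\vartheta>\theta$ holds at each step, because the parameters increase strictly. Thus the first block of the $j$-th cluster has tail $(g_j,\theta_j)$, and block $1$ has tail $(g_1,\vartheta)$ for some $\vartheta>0$. The last fact is the required upper bound for $M_t$.

We record two consequences. By~\eqref{eq: compare}, there is $\eta>0$ such that
\begin{equation}\label{eq: tail1}
u_i(t,y)\le Ce^{-\eta(y-g_j(t))}\quad\text{for all types $i$ in or after the $j$-th cluster.}
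\end{equation}
For $j<J$, we also have, after decreasing $\eta$,
\begin{equation}\label{eq: tail2}
u_i(t,y)\le Ce^{-\eta(y-g_{j+1}(t))}\quad\text{for all types $i$ in or after the last block of that cluster.}
\end{equation}
To prove~\eqref{eq: tail2}, apply Lemma~\ref{lem: step} to this last block alone, with $g=\tilde g=g_{j+1}$. If its letter is $\sC$, it is a simple string, and~\eqref{eq: conv} follows from~\eqref{eq: split} with $\gamma=-3/2$. If its letter is $\sR$, its character is negative just to the left of $\theta_j$, and we treat it like a free block. Then use~\eqref{eq: compare}.

We turn to the lower bound. We prove, by backward induction on $j$, that
\begin{equation}\label{eq: positive}
\inf_{t\ge1}u_i(t,g_j(t))>0
\end{equation}
for all types $i$ in the first block of the $j$-th cluster. By~\eqref{eq: compare}, it then holds for all types in the earlier blocks too. Only large $t$ need be considered. If $j<J$ and the cluster is simple, then $g_j=g_{j+1}$ and there is nothing to prove. Two cases remain:
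\begin{enumerate}
\item[(a)] $j=J$, or the cluster is not simple and $\alpha_{j+1}<-1/\theta_j$;
\item[(b)] $j<J$, the cluster is not simple and $\alpha_{j+1}\ge-1/\theta_j$.
\end{enumerate}
Put $y=g_j(t)$. In case~(a), let $s=t$ and $\tilde g=g_j$. In case~(b), let $s\in[t/2,t-1]$ and $\tilde g=g_{j+1}$. Consider the particles counted in Proposition~\ref{prop: lower} at time $s$, with $x=y-\tilde g(t-s)$. In case~(b), choose $i^*$ to be a type which can give birth into the next block.

We claim that the weight $G_s$ in~\eqref{eq: FK} is at least $c$ for each of these particles. We bound $V=V_{I_r}(t-r,y-X_r)$ on three ranges of $r$. For $r\le s/2$, we have $|g_j(t)-g_j(t-r)|\le C$. So~\eqref{eq: tail1} and condition~(2) of the proposition give
$$V\le C\exp(-\eta r^{1/4}).$$
For $s/2\le r\le s-\sqrt s$, \eqref{eq: tail1} and condition~(3) give
$$V\le C\exp(-\eta s^{1/8}+C\log t).$$
For $s-\sqrt s\le r\le s$, the line is in the last block of the cluster, by condition~(4). We use~\eqref{eq: tail1} in case~(a) and~\eqref{eq: tail2} in case~(b). Together with condition~(3) and the regularity of $\tilde g$, they give
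$$V\le C\exp\big(-\eta(y-X_r-\tilde g(t-r))\big)\le C\exp\big(-\eta(s-r)^{1/4}+C\log(2+s-r)\big).$$
The three integrals over $r$ are bounded uniformly in $s$ and $t$. This proves the claim.

In case~(a), the first term of~\eqref{eq: FK} and Proposition~\ref{prop: lower} give $u_i(t,y)\ge ct^{\gamma_j}e^{-\theta_jy}\ge c$. In case~(b), we have $y-X_s\le g_{j+1}(t-s)$. The induction hypothesis then gives $u_{i'}(t-s,y-X_s)\ge c$ for every type $i'$ of the next block. So the second term of~\eqref{eq: FK} yields
$$u_i(t,y)\ge c\,e^{-\theta_jg_j(t)}\int_{t/2}^{t-1}s^{\gamma_j}e^{\theta_jg_{j+1}(t-s)}\,ds\ge c.$$
The last step uses that the second term of~\eqref{eq: split} has order $e^{\theta_jg_j(t)}$. This proves~\eqref{eq: positive}.

Finally, let $i$ be the initial type. Since its diagonal block is irreducible and nonzero, the number of particles of type $i$ tends to infinity almost surely. Given $\varepsilon>0$ and an integer $N$, choose $T$ and $z$ so that, with probability at least $1-\varepsilon$, there are $N$ such particles to the right of $-z$ at time $T$. Their families are independent. Hence, by~\eqref{eq: positive} with $j=1$,
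$$\Prob_i\big(M_t\le g_1(t-T)-z\big)\le\varepsilon+(1-c)^N\qquad\text{for }t\ge T+1,$$
where $c$ does not depend on $\varepsilon$ or $N$. As $g_1(t-T)-g_1(t)\to0$, we conclude that $M_t=g_1(t)+\Oh_P(1)$.
\end{proof}

\section{Identification of the corrections}\label{sec: main}

We return to a general birth matrix and to the original drifts. For each chain, compute the speed $v$ from~\eqref{eq: speed}. Then form the clusters and their exponents~\eqref{eq: gamma} from the functions $\kappa_k(\theta)-v\theta$. Let $\theta^*$ be the largest parameter of a non-simple cluster, and let $\theta^\circ$ be the largest parameter of a simple one. Define
\begin{equation}\label{eq: closed}
\alpha=\sum_{j\text{ non-simple}}\frac{\gamma_j+1}{\theta_j}-\min\left\{\frac1{\theta^*},\frac3{2\theta^\circ}\right\},\qquad
\beta=\begin{cases}1/\theta^*,&\text{if }2\theta^\circ=3\theta^*,\\0,&\text{otherwise.}\end{cases}
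\end{equation}
If there is no cluster of one of the two kinds, the corresponding entry is omitted from the minimum and $\beta=0$.

\begin{thm}\label{thm: main}
Consider a branching Brownian motion with finitely many types, such that no diagonal block of its birth matrix is the scalar zero. Let $(v,\alpha,\beta)$ be the lexicographically largest of the triples given by~\eqref{eq: speed} and~\eqref{eq: closed}, over all chains. Then
$$M_t=vt+\alpha\log t+\beta\log\log t+\Oh_P(1).$$
If the initial type leads to $i'$, the same holds for the rightmost particle of type $i'$, with the largest triple taken over the chains which end in the block of $i'$.
\end{thm}
\begin{proof}
We first check that~\eqref{eq: closed} solves the recursion of Theorem~\ref{thm: algo}. If all clusters are simple, the recursion gives $(-3/(2\theta^\circ),0)$, as required. Otherwise, let $j^*$ be the last non-simple cluster. If $j^*<J$, then $(\alpha_{j^*+1},\beta_{j^*+1})=(-3/(2\theta^\circ),0)$, and the three cases of the recursion combine to
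$$\alpha_{j^*}=\frac{\gamma_{j^*}+1}{\theta^*}-\min\left\{\frac1{\theta^*},\frac3{2\theta^\circ}\right\},\qquad\beta_{j^*}=\beta.$$
If $j^*=J$, the same formulas hold, since $\theta^\circ<\theta^*$ whenever $\theta^\circ$ exists.

In either case, $\alpha_{j^*}\ge-1/(2\theta^*)$. This exceeds $-1/\theta_j$ for every $j<j^*$. So, by induction, each earlier non-simple cluster falls under the third case of the recursion and adds the positive amount $(\gamma_j+1)/\theta_j$. This gives~\eqref{eq: closed}. The statement about $M_t$ now follows from Lemma~\ref{lem: chain}.

For the last statement, fix a chain which ends in the block of $i'$. In its chain process, every type leads to $i'$. Given $\varepsilon>0$, there are $T$ and $z$ such that the family of any particle contains, after time $T$, a particle of type $i'$ within distance $z$, with probability at least $1-\varepsilon$. Applying this to the rightmost particle at time $t-T$, we see that the maximum over type $i'$ has the same centering as the maximum over all types. Every particle of type $i'$ belongs to one of these chain processes, which completes the proof.
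\end{proof}

\begin{rem}
The known corrections are read off as follows. An irreducible process has one simple cluster, and $\alpha=-3/(2\theta)$, as in \cite{Br78,HRS}. For a chain of two blocks, the cluster $\sL\sR$ gives $\alpha=0$, which is the anomalous phase of \cite{BM}. The clusters $\sL\sC$, $\sC\sR$ and $\sC\sC$ give $\alpha=-1/(2\theta)$, as in \cite{MR,Bel}. In all other cases with two blocks, $\alpha=-3/(2\theta^\circ)$. A cascade of $n$ identical types forms the cluster $\sC\cdots\sC$, and $\alpha=(n-5/2)/\theta$, as in \cite{Bel}.
\end{rem}

\begin{rem}
The iterated logarithm needs at least three blocks, and three types suffice. Take zero drifts, variances $(\sigma_1^2,\sigma_2^2,\sigma_3^2)=(1,1,2/3)$ and
$$\bA=\begin{pmatrix}1&1&0\\0&1&1\\0&0&3/2\end{pmatrix},$$
and start from type $1$. Here $v=\sqrt2$, and the functions $\kappa_k(\theta)-v\theta$ are $\frac12(\theta-\sqrt2)^2$ for $k=1,2$ and $\frac13(\theta-3/\sqrt2)^2$ for $k=3$. The clusters are $\sC\sC$, with $\theta^*=\sqrt2$, and $\sC$, with $\theta^\circ=3/\sqrt2$. Thus $2\theta^\circ=3\theta^*$ and
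$$M_t=\sqrt2\,t-\frac1{2\sqrt2}\log t+\frac1{\sqrt2}\log\log t+\Oh_P(1).$$
The reason is visible in~\eqref{eq: split}. Each dyadic range of the time spent in the third type contributes equally, and there are of the order of $\log t$ such ranges.
\end{rem}

\begin{rem}
Theorem~\ref{thm: main} also locates the fronts of the reducible Fisher-KPP system~\eqref{eq: kpp}. For a fixed level $\lambda\in(0,1)$, every solution $y$ of $u_i(t,y)=\lambda$ satisfies $y=vt+\alpha\log t+\beta\log\log t+\Oh(1)$ as $t\to\infty$, where the triple is that of the process started from type $i$.
\end{rem}

\begin{thebibliography}{99}
\footnotesize
\bibitem{Bel} M. A. Belloum. The extremal process of a cascading family of branching Brownian motion. arXiv preprint, 2022.
\bibitem{BM} M. A. Belloum and B. Mallein. Anomalous spreading in reducible multitype branching Brownian motion. \textit{Electron. J. Probab.}, 26, 2021.
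\bibitem{Big} J. D. Biggins. Spreading speeds in reducible multitype branching random walk. \textit{Ann. Appl. Probab.}, 22:1778--1821, 2012.
\bibitem{Br78} M. Bramson. Maximal displacement of branching Brownian motion. \textit{Comm. Pure Appl. Math.}, 31:531--581, 1978.
\bibitem{Br83} M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. \textit{Mem. Amer. Math. Soc.}, 44(285), 1983.
\bibitem{Co} J. E. Cohen. Convexity of the dominant eigenvalue of an essentially nonnegative matrix. \textit{Proc. Amer. Math. Soc.}, 81:657--658, 1981.
\bibitem{DM} A. Dasgupta and K. Maulik. Strong laws for urn models with balanced replacement matrices. \textit{Electron. J. Probab.}, 16:1723--1749, 2011.
\bibitem{FZ} M. Fang and O. Zeitouni. Branching random walks in time inhomogeneous environments. \textit{Electron. J. Probab.}, 17, 2012.
\bibitem{Hol} M. Holzer. Anomalous spreading in a system of coupled Fisher-KPP equations. \textit{Phys. D}, 270:1--10, 2014.
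\bibitem{HRS} H. Hou, Y.-X. Ren and R. Song. Extremal process for irreducible multi-type branching Brownian motion. \textit{ALEA Lat. Am. J. Probab. Math. Stat.}, 21, 2024.
\bibitem{MR} H. Ma and Y.-X. Ren. Double jump in the maximum of two-type reducible branching Brownian motions. arXiv preprint, 2023.
\bibitem{Ma} B. Mallein. Maximal displacement in a branching random walk through interfaces. \textit{Electron. J. Probab.}, 20, 2015.
\bibitem{McK} H. P. McKean. Application of Brownian motion to the equation of Kolmogorov-Petrovskii-Piskunov. \textit{Comm. Pure Appl. Math.}, 28:323--331, 1975.
\bibitem{WLL} H. F. Weinberger, M. A. Lewis and B. Li. Anomalous spreading speeds of cooperative recursion systems. \textit{J. Math. Biol.}, 55:207--222, 2007.
\end{thebibliography}

\end{document}
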